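\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\frk}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\ev}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\begin{document}

\title{Hidden Actions on Vector Bundles and Magnetized Kepler Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a simple euclidean Jordan algebra of rank $\rho\ge2$, and let $\mc C_k$ be the cone of its semi-positive elements of rank $k$. We show that every nontrivial irreducible unitary lowest weight representation of the conformal group of $V$ is the space of bound states of exactly one magnetized Kepler problem on one of these cones. For $k<\rho$ we determine all hidden actions of the conformal algebra on Hermitian vector bundles over $\mc C_k$. They are governed by one quadratic identity, which we solve. Apart from one explicit family, all irreducible solutions integrate to the conformal group. The hamiltonians are written down, and their discrete and continuous spectra are determined.
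\end{abstract}

\maketitle

\section{Introduction}

The point of this paper is that \emph{unitary lowest weight representations and Kepler problems are in one-to-one correspondence}, once wave functions are allowed to be sections of vector bundles. The representations are those of the conformal group $\mr{Co}$ of a simple euclidean Jordan algebra $V$ of rank $\rho$ and degree $\delta$. The configuration spaces are the cones $\mc C_k$, $1\le k\le\rho$, of semi-positive elements of rank $k$.

\medskip
The story starts with Barut and Kleinert \cite{BK}, who found that the bound states of the hydrogen atom carry a representation of $\frk{so}(4,2)$. Meng \cite{M1} traced this to a {\bf hidden action} of the conformal algebra $\frk{co}$ on the functions on $\mc C_1$, by differential operators of order at most two. He obtained a Kepler problem for each $V$, whose bound states form the minimal representation. In \cite{M2} he treated the bound states for all representations of scalar type; for the same operators, under the name of Bessel operators, see \cite{HKM,Mo}. Magnetic charges have been introduced family by family on $\mc C_1$; see \cite{M4,MZ} and the problems listed in \cite[\S7]{M1}. For $V=\bb R$ the full correspondence is in \cite{M3,BMM}. To our knowledge, quantum Kepler problems had not been constructed for the remaining representations, and hidden actions had not been classified for general $V$.

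Here are our results. A hidden action on a bundle over $\mc C_k$ determines a {\bf charge}: a unitary representation $\sigma$ of the stabilizer of an idempotent $c$ of rank $k$. Let $V_1,W,V_0$ be the Peirce spaces of $c$, and let $\{z_\mu\}$ be an orthonormal basis of $W$.

\begin{itemize}
\item Let $k<\rho$. A charge comes from a hidden action if and only if it vanishes on $L_{V_0}$ and
$$\sum_\mu\sigma([L_{z_\mu},L_z])^2\quad\text{is a linear function of } cz^2\qquad(z\in W).$$
The action is then unique and explicit (Theorem \ref{T1}). The solutions are listed in Proposition \ref{table}. Theorem 1 of \cite{M1} is the case $k=1$, $\sigma$ trivial.
\item Magnetized Kepler problems on $\mc C_1,\dots,\mc C_\rho$ correspond bijectively to the nontrivial irreducible unitary lowest weight representations of $\mr{Co}$ (Theorem \ref{T2}).
\item For $k<\rho$, every irreducible charge in the list gives exactly one such problem, except for the spinorial and fractional charges that occur when $\delta=1$ and $k=\rho-1$ (Theorem \ref{T3}).
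\item Each hamiltonian has eigenvalues $-\frac{1/2}{(I+\kappa)^2}$, $I=0,1,\dots$, with $\kappa$ read off from the representation, and absolutely continuous spectrum $[0,\infty)$. Its bound states realize the representation (Theorem \ref{T4}).
\end{itemize}
In particular, the exceptional Jordan algebra has no magnetized problem on $\mc C_1$, but has infinitely many on $\mc C_2$. Two statements announced without proof in the introduction of \cite{M1} follow as Corollary \ref{cor}.

\medskip
The representations themselves are known. They were classified in \cite{EHW,J}, and most of the singular ones occur in oscillator representations \cite{KV}; for $E_7$ compare \cite{DS}. Clerc \cite{C1} and Hilgert and Neeb \cite{HN} realized them by operator-valued measures on the closed cone, and Clerc \cite{C2} computed these measures for one vector-valued family. The first three steps in the proof of Theorem \ref{T2} rederive that model in the form we need. Our charges are the counterparts of the isotropy representations which Yamashita and Wachi determined and showed to be irreducible; see \cite{Y}. For $\rho=2$ our identity is the known condition for a massless field to be conformal \cite{S,AL}, which also underlies \cite{M4}. Bai \cite{B} characterized the modules of smallest positive Gelfand--Kirillov dimension by the quadratic relation of \cite{M1}, and these dimensions are known in general \cite{BH}.

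Our proofs do not use the classification in \cite{EHW,J}, and for $k<\rho$ they reprove it. On the open cone $\mc C_\rho$ the bundle does not determine the hidden action, nor does the hidden action determine the representation (Remark \ref{open}). There we describe all Kepler problems in terms of their representations, but we do not classify the hidden actions that fail to integrate.

\medskip
The paper is arranged as follows. Section \ref{S:JA} collects the algebra, and Section \ref{S:cones} the geometry of the cones. Hidden actions are classified in Section \ref{S:hidden}. The Kepler problems are introduced in Section \ref{S:KP} and solved in Section \ref{S:sym}. The appendix solves the quadratic identity.

\section{Euclidean Jordan Algebras and Conformal Algebras}\label{S:JA}

Our reference for Jordan theory is \cite{FK}. Throughout, $V$ is simple and euclidean, with identity $e$, rank $\rho\ge2$ and degree $\delta$. We put
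$$\ip uv=\tr(uv),\qquad x_v=\ip vx,\qquad r=x_e,\qquad \eta=\frac{\dim V}{\rho}=1+\frac{(\rho-1)\delta}2 ,$$
where $x$ is a variable point of $V$. (The point called $x$ in \cite{M1} is $\rho$ times ours.) Let $L_u$ be multiplication by $u$ and $S_{uv}=[L_u,L_v]+L_{uv}$. Then $S_{uv}w$ is symmetric in $u$ and $w$. The $S_{uv}$ span the structure algebra $\frk{str}=\frk{der}\oplus L_V$. Derivations are skew and the $L_u$ are symmetric; a prime denotes the transpose. The conformal algebra $\frk{co}=X_V\oplus\frk{str}\oplus Y_V$ is simple, with
\begin{equation}\label{TKK}
\begin{gathered}
{}[X_u,X_v]=[Y_u,Y_v]=0,\qquad [X_u,Y_v]=-2S_{uv},\\
[T,X_u]=X_{Tu},\qquad [T,Y_v]=-Y_{T'v}\qquad(T\in\frk{str}).
\end{gathered}
\end{equation}
Let $\mr{Co}$ and $G$ be the simply connected groups of $\frk{co}$ and $\frk{str}$. Let $K\subset G$ be the connected subgroup with Lie algebra $\frk{der}$.

\subsection{Peirce decomposition}
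Fix a Jordan frame $e_1,\dots,e_\rho$ with Peirce spaces $V_{ij}$, $i<j$. A unit vector of $V_{ij}$ has square $\frac12(e_i+e_j)$. For given $k$ put $c=e_1+\dots+e_k$ and $\bar c=e-c$. Let $V_1,W,V_0$ be the eigenspaces of $L_c$ for $1,\frac12,0$, and let $(u)_1,(u)_0$ be the components of $u$ in $V_1,V_0$. Fix an orthonormal basis $\{z_\mu\}$ of $W$; then $\sum(z_\mu^2)_0=\frac{k\delta}2\bar c$.

For $z\in W$ let $P_z=S_{zc}$ and $Q_z=S_{cz}=P_z'$. For $a\in V_1$, $w\in W$ and $v\in V_0$ one has
\begin{equation}\label{PQ}
\begin{aligned}
P_za&=za,&P_zw&=(zw)_0,&P_zv&=0,\\
Q_za&=0,&Q_zw&=(zw)_1,&Q_zv&=zv .
\end{aligned}
\end{equation}
Thus $L_z=P_z+Q_z$. We write $P_\mu$ for $P_{z_\mu}$. Let $\frk{der}_c$ consist of the derivations that kill $c$, and put $\frk s_0=\frk{der}_c\oplus L_{V_1}\oplus L_{V_0}$.

\begin{Lem}\label{peirce}
i) $\frk{str}=P_W\oplus\frk s_0\oplus Q_W$, and $\ad L_{\bar c}$ acts on the summands by $\frac12,0,-\frac12$. In particular $P_W$ and $Q_W$ are abelian. The stabilizer of $c$ is $\frk g_c=\frk{der}_c\oplus L_{V_0}\oplus Q_W$.

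ii) The element $R_{wz}:=[P_w,Q_z]$ of $\frk s_0$ has skew part $\frac12[L_w,L_z]$.

iii) $\sum_\mu[P_\mu,[P_\mu,Q_z]]$ is a multiple of $P_z$.

iv) If $k<\rho$, the elements $(z^2)_1$, $z\in W$, span $V_1$.
\end{Lem}

\begin{proof}
i) Every derivation maps $c$ into $W$, and the derivation $P_z-Q_z$ maps it to $z/2$. The rest follows from (\ref{PQ}).

ii) We have $R_{wz}'=R_{zw}$ and $[L_w,L_z]=R_{wz}-R_{zw}$.

iii) The sum lies in $P_W$, so it is determined by its value on $c$. By (\ref{PQ}) this value is $-\sum z_\mu(z_\mu z)_1+\frac12z\sum(z_\mu^2)_0$. The second term is a multiple of $z$. If $\{a_i\}$ is an orthonormal basis of $V_1$, then $(z_\mu z)_1=\sum_i\ip{z_\mu}{a_iz}a_i$. Hence $\sum z_\mu(z_\mu z)_1=\sum a_i(a_iz)=\frac12(\sum a_i^2)z$, and $\sum a_i^2$ is a multiple of $c$.

iv) A unit vector $z\in V_{1\rho}$ gives $e_1/2$, and $e_1$ can be any primitive idempotent of $V_1$.
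\end{proof}

\subsection{Lowest weight representations}
In $\frk{co}^{\bb C}$ put
$$N_u=\tfrac i2(X_u+Y_u),\qquad N=N_e,\qquad \Lambda_u^\pm=\tfrac i2(X_u-Y_u)\mp L_u .$$
Then $[N,\Lambda_u^\pm]=\pm\Lambda_u^\pm$. The centralizer of $N$ in $\frk{co}$ is $\frk u=\frk{der}\oplus iN_V$. In our models $iY_v$ will act as $x_v$, so we also write $r$ for $iY_e$. The automorphism $Z\mapsto e^{-r}Ze^r:=\exp(-\ad r)Z$ fixes $Y_V$ and $\frk{der}$, and (\ref{TKK}) gives
\begin{equation}\label{cayley}
e^{-r}L_ue^r=L_u-iY_u=\Lambda_u^--N_u,\qquad e^{-r}\,\tfrac i2X_u\,e^r=\Lambda_u^- .
\end{equation}

An irreducible unitary representation $\pi$ of $\mr{Co}$ is of {\bf lowest weight} if $N$ is bounded below. The eigenvalues of $N$ are then $\kappa+I$, $I\ge0$ an integer, with finite dimensional eigenspaces $\mc H_I$. The space $F=\mc H_0$ is irreducible under $\frk u$ and is killed by $\Lambda^-_V$. Since $\frk{co}^{\bb C}$ is spanned by $Y_V$, $\frk u$ and $\Lambda_V^-$, the Harish-Chandra module is
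$$\mc D=\bigoplus_I\mc H_I=\bb C[Y_V]F.$$
Conversely, a unitary module generated by such an $F$ is irreducible and integrates to $\mr{Co}$ on its completion, by Harish-Chandra's theorem. We put
$$\nu(\pi)=\text{the least eigenvalue of $2N_{e_\rho}$ on $F$}.$$
Any primitive idempotent gives the same number, because they are all conjugate under $K$.

\section{Canonical Cones}\label{S:cones}

The cone $\mc C_k=Gc$ consists of the points $x=\omega(t_1e_1+\dots+t_ke_k)$ with $\omega\in K$ and all $t_i>0$. Let $x^{-1}$ be obtained by inverting the $t_i$, and put $c(x)=xx^{-1}$. The tangent space at $x$ is $L_xV$. We use the metric
$$|\zeta|^2=\ip{\zeta}{L_x^{-1}\zeta},$$
for which the gradient of $x_v$ is the vector field $vx$. For matrices it is a multiple of the Bures metric. The {\bf Kepler metric} of \cite{M1,M2} is $r$ times this metric.

The cone carries a relatively invariant measure $\mu_k$ (see \cite[Ch.~VI, VII]{FK} and \cite{Mo}), with
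\begin{equation}\label{mu}
\begin{gathered}
\operatorname{div}_{\mu_k}(Tx)=\tfrac{k\delta}2\tr(Te)\qquad(T\in\frk{str}),\\
d\mu_k=\prod_{i\le k}t_i^{(\rho-k+1)\delta/2-1}\prod_{i<j\le k}|t_i-t_j|^\delta\,dt\,d\omega .
\end{gathered}
\end{equation}
Here $d\omega$ is the Haar measure of the compact image of $K$ in $\mr{GL}(V)$. Since $Kc$ is a deformation retract of $\mc C_k$, the stabilizers of $c$ satisfy $G_c=K_c\exp(L_{V_0})\exp(Q_W)$.

A {\bf homogeneous bundle} is a Hermitian vector bundle $\mc E$ of finite rank over $\mc C_k$ on which $G$ acts isometrically, covering its action on the cone. It is determined by its {\bf charge}, the unitary representation $\sigma$ of $G_c$ on the fibre $E$ at $c$. Let $\hat T$ be the action of $T\in\frk{str}$ on sections, and put
$$\tilde T=\hat T-\tfrac{k\delta}4\tr(Te).$$
By (\ref{mu}), $\tilde T$ is formally skew-adjoint in $L^2(\mc E,\mu_k)$. Let $\ev$ be evaluation at $c$. Then $\ev\hat T=\sigma(T)\ev$ for $T\in\frk g_c$. We shall use the condition
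\begin{equation}\label{a}
\sigma(L_v)=0\quad\text{for all }v\in V_0 .\tag{a}
\end{equation}
It is empty for $k=\rho$. It implies $\sigma(Q_W)=0$, by Lemma \ref{peirce} i).

\begin{Lem}\label{conn}
Assume (\ref{a}). There is a unique unitary connection on $\mc E$ with $\nabla_{vx}=-\hat L_v$ for all $v\in V$. Let $\Delta=-\nabla^*\nabla$, the adjoint being taken for the above metric and $\mu_k$. Then
\begin{equation}\label{Dx}
[\Delta,x_v]=-2\tilde L_v .
\end{equation}
If $\{v_\alpha\}$ is an orthonormal basis of $L_xV$ for $\ip{\,}{\,}$, with $xv_\alpha=\lambda_\alpha v_\alpha$, then
\begin{equation}\label{Dpt}
(\Delta\psi)(x)=\sum_\alpha\lambda_\alpha^{-1}(\hat L_{v_\alpha}^2\psi)(x)+\left(\eta-\tfrac{k\delta}2\right)(\hat L_{x^{-1}}\psi)(x).
\end{equation}
\end{Lem}

For matrices, $\nabla$ is Uhlmann's connection \cite{U}.

\begin{proof}
We must see that $(\hat L_v\psi)(x)=0$ when $vx=0$. We may take $x=\exp(L_a)c$ with $a\in V_1$. Then $v\in V_0$ and $[L_v,L_a]=0$, so this is (\ref{a}). Next, $[\Delta,x_v]=2\nabla_{vx}+\operatorname{div}(vx)$, which is (\ref{Dx}).

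The vectors $\lambda_\alpha^{-1/2}v_\alpha x$ are orthonormal for our metric at $x$. Hence $\Delta-\sum\lambda_\alpha^{-1}\hat L_{v_\alpha}^2=\nabla_\zeta$ at $x$, for a vector $\zeta$ that does not depend on the bundle. Applying this to the functions $x_v$ gives $\zeta=\frac{k\delta}2e-\sum v_\alpha^2=(\frac{k\delta}2-\eta)c(x)$. Finally $\nabla_{c(x)}=-\hat L_{x^{-1}}$ at $x$.
\end{proof}

\begin{Lem}\label{weights}
Assume $0\le k<\rho$ and (\ref{a}). On an irreducible finite dimensional $G$-module $F$ of smooth sections, each $-\hat L_{e_i}$ is diagonalizable with eigenvalues in $\frac12\bb Z_{\ge0}$, and $0$ is an eigenvalue.
\end{Lem}

\begin{proof}
It suffices to take $i=\rho$. Let $\frk t_-,\frk t_0,\frk t_+$ be the eigenspaces of $\ad L_{e_\rho}$ for $-\frac12,0,\frac12$. Both $L_{e_\rho}$ and $\frk t_-$ lie in $\frk g_c$. We have $\sigma(L_{e_\rho})=0$, hence $\sigma(\frk t_-)=0$. So a nonzero component of $\ev|_F$ is a vector $\ell\in F^*$ killed by $L_{e_\rho}$ and $\frk t_-$. The claim follows from $F^*=U(\frk t_+)U(\frk t_0)\ell$.
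\end{proof}

\section{The Hidden Action on the Canonical Cones}\label{S:hidden}

\begin{Definition}[Hidden action]
A {\bf hidden action} on a Hermitian vector bundle $\mc E$ of finite rank over $\mc C_k$ is a homomorphism $Z\mapsto\tilde Z$ from $\frk{co}$ to the differential operators on $\mc E$ that are formally skew-adjoint for $\mu_k$, such that $\tilde Y_v=-ix_v$.
\end{Definition}

Nothing more needs to be assumed. A differential operator that commutes with all $x_v$ has order zero. So (\ref{TKK}) forces $\tilde T+\frac{k\delta}4\tr(Te)$ to be a metric-preserving lift of the vector field $-Tx$. These lifts are complete, so they integrate to $G$. Thus $\mc E$ is homogeneous, and $\tilde T$ is the operator of Section \ref{S:cones}. It remains to find $\tilde X_u$.

\subsection{The criterion}

\begin{Thm}[Hidden Action]\label{T1}
Let $1\le k<\rho$, and let $\mc E$ be a homogeneous bundle over $\mc C_k$ with charge $\sigma$. The operators $\tilde T$ and $\tilde Y_v$ extend to a hidden action if and only if (\ref{a}) holds and there is a linear map $\Phi:V_1\to\End E$ such that
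\begin{equation}\label{b}
\boxed{\ \Phi\big((z^2)_1\big)=2\sum_\mu\sigma([L_{z_\mu},L_z])^2\quad\text{for all }z\in W.\ }\tag{b}
\end{equation}
The extension is unique. It is given by $\tilde X_u=[\tilde L_u,\tilde X_e]$ and $i\tilde X_e=-\Delta+U$, where $U$ is the $K$-invariant endomorphism of $\mc E$ whose value at $x=\sum t_ie_i$ is
\begin{equation}\label{U}
\boxed{\ U(x)=-\Phi(x^{-1})+\sum_{i<j\le k}\ \sum_{v}\frac{2\,\sigma([L_v,L_x])^2}{t_it_j(t_i+t_j)} .\ }
\end{equation}
Here $v$ runs over an orthonormal basis of $V_{ij}$, and the fibre at $x$ is identified with $E$ by $g=\exp\sum(\log t_i)L_{e_i}$.
\end{Thm}

\begin{proof}
Put $\tilde X_u=iB_u$. We need formally self-adjoint operators $B_u$, linear in $u$, with
\begin{equation}\label{R}
[B_u,x_v]=-2\tilde S_{uv},\qquad[\hat T,B_u]=B_{Tu},
\end{equation}
that commute with each other. We first solve (\ref{R}). As in \cite{M1}, operators are compared through their commutators with the $x_v$.

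\step{one} \emph{Condition (\ref{a}) is necessary.} By (\ref{R}), $B_e$ has order two and a real scalar principal symbol. For $v\in V_0$, the function $x_v$ on $\mc C_k$ vanishes at $c$ together with its differential. Hence $\ev[B_e,x_v]$ is a real multiple of $\ev$. It equals $(-2\sigma(L_v)+\frac{k\delta}2\tr v)\ev$, and $\sigma(L_v)$ is skew-hermitian. So $\sigma(L_v)=0$. We assume (\ref{a}) from now on.

\step{two} \emph{Reduction to one point.} The map $(z,a)\mapsto\exp(P_z)\exp(L_a)c$ on $W\times V_1$ is a chart at $c$. For $\xi\in E$, define a section near $c$ by $\psi_\xi(hc)=h\xi$ for $h=\exp(P_z)\exp(L_a)$. From the definition and (\ref{a}),
\begin{equation}\label{test}
\hat P_z\psi_\xi=0,\quad \hat L_v\psi_\xi=0,\quad \omega\psi_\xi=\psi_{\sigma(\omega)\xi},\quad \ev\hat L_a\psi_\xi=\ev\hat L_a^2\psi_\xi=0
\end{equation}
for $z\in W$, $v\in V_0$, $\omega\in K_c$ and $a\in V_1$. Consequently, if $R\in\frk s_0$ has skew part $D$, then
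\begin{equation}\label{test2}
\ev\hat R\psi_\xi=\sigma(D)\xi,\qquad\ev\hat R^2\psi_\xi=\sigma(D)^2\xi .
\end{equation}

For each linear map $\Phi:V\to\End E$ there is a unique family of $E$-valued functionals $b_u$ on germs of sections at $c$, linear in $u$, such that
\begin{equation}\label{star}
b_u\big((x_v-x_v(c))\psi\big)=-2\ev\tilde S_{uv}\psi,\qquad b_u\psi_\xi=\Phi(u)\xi .
\end{equation}
Uniqueness follows from Taylor's formula. For existence, take $u=he$ with $h\in G$. By (\ref{Dx}), $\ev h\Delta h^{-1}$ satisfies the first condition. Such $u$ span $V$, and the second condition is met by adding a term of order zero. In particular $b_u$ depends only on the $2$-jet at $c$.

By $b_u=\ev B_u$, the solutions of (\ref{R}) correspond to those $\Phi$ for which $b_{hu}\circ h=\sigma(h)b_u$ for all $h\in G_c$. The first condition in (\ref{star}) is $G_c$-invariant. So the two sides differ by a term of order zero, and it suffices to compare them on the $\psi_\xi$. For $T\in\frk g_c$ the requirement reads
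\begin{equation}\label{eqv}
b_{Tu}+b_u\hat T=\sigma(T)b_u .
\end{equation}

\step{three} \emph{The conditions on $\Phi$.} By (\ref{test}), equivariance under $K_c$ says that $\Phi$ is $K_c$-equivariant. Equivariance under $L_{V_0}$ says that $\Phi$ vanishes on $W\oplus V_0$. Assume the latter, so that $b_u\hat L_{\bar c}=-b_{\bar cu}$.

Now let $T=Q_z$. The section $\hat Q_z\psi_\xi$ is an eigenvector of $\hat L_{\bar c}$ with eigenvalue $-\frac12$. Hence it is killed by $b_u$ for $u\in V_1\oplus V_0$. For such $u$ we also have $\Phi(Q_zu)=0$, so (\ref{eqv}) holds. Taking $u=\bar c$ gives $b_w=-2b_{\bar c}\hat Q_w$ for $w\in W$. The remaining case $u=w\in W$ of (\ref{eqv}) is therefore
\begin{equation}\label{last}
\Phi((zw)_1)\xi=2b_{\bar c}\hat Q_w\hat Q_z\psi_\xi .
\end{equation}
Both sides are symmetric in $z$ and $w$, so it suffices to take $w=z$.

\step{four} \emph{Equation (\ref{last}) is (\ref{b}).} We claim that $b_{\bar c}=2\sum\ev\hat P_\mu^2$. The right side kills $\psi_\xi$. Let $w$ be the component of $v$ in $W$. Since $P_\mu c=\frac12z_\mu$ and $P_\mu^2c=\frac12(z_\mu^2)_0$,
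$$2\sum_\mu\ev\hat P_\mu^2\circ(x_v-x_v(c))=-2\ev\hat P_w+\tfrac{k\delta}2\ip v{\bar c}\ev .$$
This equals $-2\ev\tilde S_{\bar cv}$, because $S_{\bar cv}=P_w+L_{(v)_0}$. The claim follows.

Write $P=P_\mu$, $Q=Q_z$ and $R=[P,Q]$. We have $\ev\hat Q=0$, and $\psi_\xi$ is killed by $P$ and by $[P,R]\in P_W$. Hence
$$\ev\hat P^2\hat Q^2\psi_\xi=\ev\big(2\hat R^2+[[\hat P,\hat R],\hat Q]\big)\psi_\xi .$$
Sum over $\mu$. By Lemma \ref{peirce} iii), the double commutators add up to a multiple of $R_{zz}$. This element has no skew part, so it contributes nothing by (\ref{test2}). By Lemma \ref{peirce} ii) and (\ref{test2}),
$$2b_{\bar c}\hat Q_z^2\psi_\xi=2\sum_\mu\sigma([L_{z_\mu},L_z])^2\xi .$$
A map $\Phi$ satisfying (\ref{b}) is unique by Lemma \ref{peirce} iv), and hence $K_c$-equivariant. Thus (\ref{R}) is solvable exactly when (\ref{a}) and (\ref{b}) hold, and the solution is unique.

\step{five} \emph{The other requirements are automatic.} The formal adjoints $B_u^*$ also solve (\ref{R}), so $B_u^*=B_u$. Next,
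$$[[B_u,B_v],x_w]=2B_{S_{vw}u}-2B_{S_{uw}v}=0 .$$
So $[B_u,B_v]$ has order zero. Let $\beta(u,v)\in\End E$ be its value at $c$. For $T=L_{\bar c}$ and $T=Q_z$ we have $\sigma(T)=0$, hence $\beta(Tu,v)+\beta(u,Tv)=0$. The first choice shows that $\beta(u,v)=\beta((u)_1,(v)_1)$. The second, with $u\in V_1$ and $v=z$, gives $\beta(u,(z^2)_1)=0$. By Lemma \ref{peirce} iv), $\beta=0$, and by equivariance $[B_u,B_v]=0$ everywhere.

\step{six} \emph{The potential.} By (\ref{Dx}), $U=\Delta-B_e$ has order zero. We evaluate it on $g\psi_\xi$ at $x=gc$. Since $g^{-1}e=x^{-1}+\bar c$, the operator $B_e$ gives $\Phi(x^{-1})\xi$. For $\Delta$ we use (\ref{Dpt}) with a Peirce basis. The terms with $L_{e_i}$ and $L_{x^{-1}}$ vanish by (\ref{test}).

If $v\in V_{ij}$ with $i\le k<j$, then $g^{-1}L_vg=sP_v+s^{-1}Q_v$ for some $s>0$. Its square contributes a multiple of $\ev\hat R_{vv}\psi_\xi=0$. If $i<j\le k$, then $g^{-1}L_vg$ lies in $\frk s_0$ and has skew part $(t_it_j)^{-1/2}[L_v,L_x]$, while $\lambda=\frac12(t_i+t_j)$. Now (\ref{test2}) gives (\ref{U}).
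\end{proof}

\subsection{The list of charges}
Conditions (\ref{a}) and (\ref{b}) hold for a direct sum if and only if they hold for each summand. So it is enough to list the irreducible charges. Condition (\ref{a}) says that $\sigma$ factors through $M=K_c/K_0$, where $K_0$ is generated by $\exp[L_{V_0},L_{V_0}]$.

As in \cite{M1}, $\Gamma(n)=\bb R\oplus\bb R^n$ is the algebra of rank two, and $\mc H_n(\bb F)$ is the algebra of hermitian matrices. Let $\widetilde{\mr O}(n-1)$ be the inverse image of $\mr O(n-1)\subset\mr{SO}(n)$ in the universal cover of $\mr{SO}(n)$.

\begin{Prop}\label{table}
For $1\le k<\rho$, the irreducible unitary representations of $M$ that satisfy (\ref{b}) are as follows. Here $n\ge3$, except that $n=2$ is allowed in the fourth row, where $\mc H_2(\bb R)=\Gamma(2)$.
$$
\begin{array}{|c|c|c|c|}
\hline
V&k&M&\text{charges}\\ \hline
\Gamma(n),\ n\text{ odd}&1&\mr{Spin}(n-1)&(m,\dots,m,\pm m),\ 2m\in\bb Z_{\ge0}\\
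\Gamma(n),\ n\text{ even}&1&\mr{Spin}(n-1)&\text{trivial, spin}\\
\mc H_n(\bb R)&\le n-2&\mr O(k)&\text{all}\\
\mc H_n(\bb R)&n-1&\widetilde{\mr O}(n-1)&\text{all}\\
\mc H_n(\bb C)&\le n-1&\mr U(k)&\text{all}\\
\mc H_n(\bb H)&\le n-2&\mr{Sp}(k)&\text{all}\\
\mc H_n(\bb H)&n-1&\mr{Sp}(n-1)\times\mr{Sp}(1)&\text{trivial on one factor}\\
\mc H_3(\bb O)&1&\{1\}&\text{trivial}\\
\mc H_3(\bb O)&2&\mr{Spin}(9)&(m,0,0,0),\ m\in\bb Z_{\ge0}\\ \hline
\end{array}
$$
\end{Prop}

The proof is given in the appendix.

\section{Magnetized Kepler Problems}\label{S:KP}

\begin{Definition}[Magnetized Kepler problem]
A {\bf magnetized Kepler problem} on $\mc C_k$ consists of a hidden action on a nonzero bundle $\mc E$ and an irreducible unitary representation $\pi$ of $\mr{Co}$ on $L^2(\mc E,\mu_k)$. We require that the sections in $C_c^\infty(\mc E)$ be smooth vectors, on which $\frk{co}$ acts by the hidden action. The {\bf hamiltonian} and the {\bf Lenz vector} are
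$$\hat h=\frac1r\left(\frac i2\tilde X_e-1\right),\qquad A_u=\frac i2\tilde X_u-x_u\hat h,$$
and the space of wave functions is $\mc K=L^2(\mc E,r\mu_k)$. An isomorphism of two problems is a unitary bundle isomorphism over $\mc C_k$ that intertwines the representations.
\end{Definition}

The formulas for $\hat h$ and $A_u$ are Meng's. Let $L_{u,v}=[\tilde L_u,\tilde L_v]$. By \cite{M3}, the relations (\ref{TKK}) alone imply
$$[L_{u,v},\hat h]=[A_u,\hat h]=0,\qquad[A_u,A_v]=-2\hat hL_{u,v}.$$

\begin{Thm}[Correspondence]\label{T2}
Passing to $\pi$ is a bijection from the isomorphism classes of magnetized Kepler problems on $\mc C_1,\dots,\mc C_\rho$ onto the equivalence classes of nontrivial irreducible unitary lowest weight representations of $\mr{Co}$. The problem attached to $\pi$ has the following properties.

1) It lives on $\mc C_k$, where either $k<\rho$ and $\nu(\pi)=k\delta/2$, or $k=\rho$ and $\nu(\pi)>(\rho-1)\delta/2$. The Gelfand--Kirillov dimension of $\pi$ is $\dim\mc C_k$.

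2) The bundle $\mc E$ satisfies (\ref{a}) and is a quotient of $\mc C_k\times F$. The sections $\bar f$ given by $f\in F$ form an irreducible $G$-module $\bar F$, with
$$\hat L_v\bar f=\tfrac{k\delta}4(\tr v)\bar f-\overline{N_vf},\qquad\mc D=e^{-r}\bb C[V]\bar F .$$

3) We have $i\tilde X_e=-\Delta+U$. The hermitian endomorphism $U$ is determined by $U\bar f=\Delta\bar f$, and hence by 2) and (\ref{Dpt}). Thus
\begin{equation}\label{ham}
\boxed{\ \hat h=-\frac12\Delta_{\mr{Kep}}+\frac U{2r}-\frac1r,\ }
\end{equation}
where $\Delta_{\mr{Kep}}=r^{-1}\Delta$ is the covariant Laplacian of the Kepler metric and the measure $r\mu_k$.
\end{Thm}

\begin{proof}
Let a problem be given. The space $C_c^\infty(\mc E)$ is stable under $G$ and under multiplication by $e^{-ix_v}$, so it is a core for each $\tilde T$ and $\tilde Y_v$. Hence $\pi|_G$ is the geometric action, normalized to be unitary, and $\pi(\exp Y_v)=e^{-ix_v}$. In particular $iY_e\ge0$. Since $X_e$ is conjugate to $Y_e$, we get $N\ge0$. So $\pi$ is a nontrivial lowest weight representation.

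A unitary equivalence between the representations of two problems preserves the joint spectral measure of the $x_v$. So the cones agree, and the equivalence is a measurable unitary bundle map. It is $G$-equivariant, hence smooth. This proves injectivity. Now let $\pi$ be given, on a Hilbert space $\mc H$.

\step{one} \emph{The spectral measure.} The operators $x_v=iY_v$ have a joint spectral measure $\mathsf E$ on $V$. Conjugating $N\ge\kappa$ by $\exp\bb RL_e$ gives
\begin{equation}\label{scale}
t\,iX_e+t^{-1}iY_e\ge2\kappa\qquad(t>0)
\end{equation}
on smooth vectors. So $iX_e\ge0$ and $iY_e\ge0$. Conjugating by $G$, we get $x_v\ge0$ for all $v\in\mc C_\rho$. By self-duality, $\mathsf E$ is supported on $\overline{\mc C_\rho}=\mc C_0\cup\dots\cup\mc C_\rho$.

Let $\chi\in C_c^\infty(V)$, and let $\phi$ be a smooth vector. Write $\chi(x)$ as a Fourier integral of the $\pi(\exp Y_v)$, and use $(\ad Y_v)^3=0$. This shows that $\chi\phi$ is smooth. In orthonormal coordinates $x_\alpha$ it gives, for $Z\in\frk{co}$,
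\begin{equation}\label{leib}
Z\chi\phi=\chi Z\phi+\sum(\partial_\alpha\chi)[Z,x_\alpha]\phi+\tfrac12\sum(\partial_\alpha\partial_\beta\chi)[[Z,x_\alpha],x_\beta]\phi .
\end{equation}

\step{two} \emph{Equivariance.} By (\ref{cayley}), $\tau(T)=(e^{-r}Te^r)|_F$ is an irreducible representation of $\frk{str}$, and hence of $G$. We have $\tau(L_u)=-N_u|_F$, and $Tf=\tau(T)f+\ip{Tx}ef$ for $f\in F$. Define
$$J:C_c^\infty(V)\otimes F\to\mc H,\qquad J(\chi\otimes f)=(\chi e^r)f .$$
By (\ref{leib}), $J$ intertwines $-\partial_{Tx}+\tau(T)$ with $T$. Since $J$ is continuous, it intertwines the action $(h\Psi)(x)=\tau(h)\Psi(h^{-1}x)$ of $G$ with $\pi$. Its image is dense, because $\mc D=\bb C[Y_V]F$.

We have $\|J\Psi\|^2=\int d\mathsf m(\Psi)$, where $\mathsf m(f)=e^{2r}(f,\mathsf Ef)$ is a Radon measure with values in the nonnegative hermitian forms on $F$. The restriction of $\mathsf m$ to the orbit $\mc C_j$ is equivariant, and so has a smooth density. Thus it equals $q_x\,d\mu_j$, where $\mu_0$ is the point mass and
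$$q_{hx}(\tau_j(h)f)=q_x(f),\qquad\tau_j(T)=\tau(T)+\tfrac{j\delta}4\tr(Te).$$
Dividing $\mc C_j\times F$ by the kernels of the $q_x$ gives a homogeneous bundle $\mc E_j$, with $\hat T\bar f=\overline{\tau_j(T)f}$. It satisfies (\ref{a}): for $v\in V_0$, the operator $\sigma(L_v)$ is skew-hermitian and has real spectrum.

\step{three} \emph{Only one orbit occurs.} If $\mc E_j\ne0$ and $j<\rho$, then Lemma \ref{weights} gives $\nu(\pi)=j\delta/2$.

Suppose that $\mc E_\rho\ne0$. Let $F_+$ be the top eigenspace of $\tau(L_{e_\rho})$. In the notation of the proof of Lemma \ref{weights}, $F_+$ is stable under $\frk t_0+\frk t_+$, and $\frk{str}=\frk{der}+\frk t_0+\frk t_+$. So $KF_+$ spans $F$, and $F_+$ does not lie in the proper $K$-stable subspace $\ker q_e$. Choose a unit vector $f\in F_+$ with $q_e(f)>0$ and $2N_{e_i}f=l_if$ for all $i$. Then $l_\rho=\nu(\pi)$. The function $\operatorname{Tr}q_x$ is $K$-invariant, and at $x=\sum t_ie_i$ it is at least
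$$q_x(f)=q_e(f)\prod t_i^{l_i-\rho\delta/2}.$$
Since $\mathsf m$ is locally finite near $t_\rho=0$, (\ref{mu}) gives $\nu(\pi)>(\rho-1)\delta/2$.

These alternatives exclude each other, so exactly one bundle $\mc E=\mc E_k$ is nonzero. If $k=0$, then $Y_V$ acts by zero and $\pi$ is trivial. So $k\ge1$. Now $J$ extends to a unitary map $L^2(\mc E,\mu_k)\to\mc H$, which sends $e^{-r}\bar f$ to $f$.

\step{four} \emph{The operators.} Every section in $C_c^\infty(\mc E)$ comes from $C_c^\infty(V)\otimes F$, and so is a smooth vector. All elements of $\mc D$ are smooth sections. In a local frame taken from $e^{-r}\bar F$, formula (\ref{leib}) shows that $\frk{co}$ acts by differential operators, the same ones on $C_c^\infty(\mc E)$ and on $\mc D$. This is a hidden action.

By (\ref{Dx}), $U=i\tilde X_e+\Delta$ has order zero. By (\ref{cayley}), $\Lambda_e^-f=0$ means $\tilde X_e\bar f=0$, that is, $U\bar f=\Delta\bar f$. Finally, the standard filtration of $\mc D$ is by polynomial degree over $F$. The annihilator of $\mc D$ in $\bb C[V]$ is the ideal of $\mc C_k$. So the Gelfand--Kirillov dimension is $\dim\mc C_k$.
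\end{proof}

\begin{rmk}
Write $r\mu_k=w^2\,\mr{vol}$, with $\mr{vol}$ the volume of the Kepler metric. Multiplication by $w$ turns $\Delta_{\mr{Kep}}$ into the ordinary covariant Laplacian, and adds the potential $\Delta_{\mr{LB}}w/2w$, where $\Delta_{\mr{LB}}$ is the Laplace--Beltrami operator. For $k=1$, $w$ is a multiple of $r^{-(\rho-2)\delta/4}$. The added potential is then $-B/2r^2$ with $B=\frac\delta8(\rho-2)\big((\frac{3\rho}2-1)\delta-2\big)$. For the trivial charge this is the J-Kepler problem of \cite{M1}.
\end{rmk}

\section{Symmetry Analysis of the Magnetized Kepler Problems}\label{S:sym}

\subsection{Estimates at the boundary}
Let $F$ be a finite dimensional $G$-module of sections on which the $\hat L_{e_i}$ are diagonalizable. Write $f=\sum f_m$ with $-\hat L_{e_i}f_m=m_if_m$. For $g=\exp\sum_{i\le k}(\log t_i)L_{e_i}$ and $\omega\in K$,
\begin{equation}\label{exp}
f(\omega gc)=\omega g\sum_mt_1^{m_1}\cdots t_k^{m_k}\,(\omega^{-1}f)_m(c).
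\end{equation}
Here $\omega g$ is an isometry of fibres, and the vectors $(\omega^{-1}f)_m(c)$ are bounded in $\omega$. In this frame $\nabla_{c(x)}=\sum\partial/\partial t_i$.

Choose a smooth $\theta:\bb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $d(x)=t_1\cdots t_k$ and
$$\chi_j=\theta(j^{-1}\log d)\,\theta(-r/j)\in C_c^\infty(\mc C_k).$$
Then $\chi_j\to1$ pointwise. The gradients of $\log d$ and $r$ are $c(x)$ and $x$. Hence
\begin{equation}\label{cut}
\operatorname{grad}\chi_j=j^{-1}\big(\alpha_j\,c(x)+\beta_j\,x\big),
\end{equation}
where $\alpha_j,\beta_j$ are uniformly bounded, and $\alpha_j=0$ unless $-2j\le\log d\le-j$. Also $|c(x)|^2=\sum t_i^{-1}$ and $|x|^2=r$.

\subsection{Integration of the hidden action}
Let $\Gamma_{\mr{fin}}$ be the sum of all irreducible finite dimensional $G$-modules of smooth sections of $\mc E$. It is graded by {\bf degree}, the eigenvalue of $-\hat L_e$.

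\begin{Thm}[Integrability]\label{T3}
Let $1\le k<\rho$. Passing to the charge is a bijection from the isomorphism classes of magnetized Kepler problems on $\mc C_k$ onto the list in Proposition \ref{table}, with one exception: in the fourth row, only the representations that factor through $\mr O(n-1)$ occur. For each problem,
$$\mc D=e^{-r}\Gamma_{\mr{fin}},$$
and $\kappa+I-\rho k\delta/4$ runs over the degrees in $\Gamma_{\mr{fin}}$, with multiplicities $\dim\mc H_I$.
\end{Thm}

\begin{proof}
We start with any hidden action on a bundle $\mc E$ over $\mc C_k$.

\step{one} \emph{$e^{-r}\Gamma_{\mr{fin}}$ is a unitary $\frk{co}$-module.} By (\ref{R}), $\Gamma_{\mr{fin}}$ is stable under $\frk{co}$, with $x_v$ raising and $B_u$ lowering the degree by one. Hence $e^{-r}\Gamma_{\mr{fin}}$ is stable under $\frk{co}$, by (\ref{cayley}).

By Lemma \ref{weights}, all exponents in (\ref{exp}) lie in $\frac12\bb Z_{\ge0}$. So each $\phi\in e^{-r}\Gamma_{\mr{fin}}$ satisfies
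$$|\phi|+|\nabla_x\phi|\le Ce^{-r/2},\qquad|\nabla_{c(x)}\phi|\le Ce^{-r/2}\sum t_i^{-1/2}.$$
Since $k<\rho$, the exponents in (\ref{mu}) are nonnegative. Thus these three functions are integrable, and $\phi\in L^2$.

Let $\psi$ be a second element. Since $\chi_j\phi$ has compact support, $(\tilde Z\chi_j\phi,\psi)+(\chi_j\phi,\tilde Z\psi)=0$. So $\tilde Z$ is skew-symmetric as soon as $([\tilde Z,\chi_j]\phi,\psi)\to0$. This is clear for $Y_e$. For $L_v$, (\ref{cut}) gives $|[\tilde L_v,\chi_j]|\le C(1+r)/j$. For $X_e$, put $\zeta=\operatorname{grad}\chi_j$. Then
$$([\Delta,\chi_j]\phi,\psi)=(\nabla_\zeta\phi,\psi)-(\phi,\nabla_\zeta\psi)=O(1/j).$$
These elements generate $\frk{co}$.

\step{two} \emph{Uniqueness.} By (\ref{cayley}),
$$e^rNe^{-r}=-\hat L_e+\tfrac{\rho k\delta}4-\tfrac12B_e .$$
The degrees lie in $\frac12\bb Z_{\ge0}$, so $N$ is locally finite on $e^{-r}\Gamma_{\mr{fin}}$. Being symmetric, it is diagonalizable. It is triangular with respect to the degree, which gives its eigenvalues and their multiplicities.

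Suppose that the hidden action belongs to a Kepler problem. By Theorem \ref{T2}, $\mc D\subset e^{-r}\Gamma_{\mr{fin}}$. An eigenvector of $N$ that is orthogonal to the corresponding eigenspace in $\mc D$ is orthogonal to all of $\mc D$, and so is zero. The $\mc H_I$ are finite dimensional, hence $\mc D=e^{-r}\Gamma_{\mr{fin}}$. So $\pi$ is determined by the hidden action, which is determined by $\sigma$ by Theorem \ref{T1}. A splitting of $\sigma$ would split the hidden action and $\mc D$. So $\sigma$ is irreducible.

\step{three} \emph{Existence.} Suppose that $\sigma$ is irreducible and $\Gamma_{\mr{fin}}\ne0$. Choose an irreducible $G$-module $F\subset\Gamma_{\mr{fin}}$ of least degree. Then $B_uF=0$ for all $u$. By (\ref{cayley}), $e^{-r}F$ is irreducible under $\frk u$ and is killed by $\Lambda_V^-$. So $e^{-r}\bb C[V]F$ is a unitary lowest weight module.

This module is dense in $L^2(\mc E,\mu_k)$. Indeed, let $\psi$ be orthogonal to it. For $f\in F$, the measure $e^{-r}\langle\psi,f\rangle\mu_k$ has an exponential moment, and all its polynomial moments vanish. So it is zero. The values of $F$ span each fibre, since $\sigma$ is irreducible. Hence $\psi=0$.

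The module therefore integrates to an irreducible unitary representation on $L^2(\mc E,\mu_k)$. It is a core for each $Y_v$, so $\pi(\exp Y_v)=e^{-ix_v}$. By (\ref{leib}), the sections in $C_c^\infty(\mc E)$ are smooth vectors, on which $\frk{co}$ acts as prescribed.

\step{four} \emph{When is $\Gamma_{\mr{fin}}\ne0$?} By Frobenius reciprocity, this happens exactly when $\sigma^*$ embeds in the restriction to $G_c$ of a semisimple finite dimensional $G$-module. For $\mc H_n(\bb R)$ such modules factor through $\mr{GL}^+(n,\bb R)$. This excludes the charges named in the theorem.

For the others, take the following $G$-modules:
\begin{itemize}
\item the sum of the spin modules, for $\Gamma(n)$;
\item $\bb F^n$, for $\mc H_n(\bb F)$ with $\bb F=\bb R,\bb C,\bb H$;
\item the dual of $\bb H^n$, for the extra factor $\mr{Sp}(1)$;
\item $V$, for $\mc H_3(\bb O)$ with $k=2$.
\end{itemize}
In each of them the lowest eigenspace of $L_{\bar c}$ is $G_c$-stable and is killed by $Q_W$. After a twist by a character of $G$, it is killed by $L_{V_0}$. As a representation of $M$ it is, respectively, the sum of the spin modules, $\bb F^k$, $\bb H$ and $\bb R\oplus\bb R^9$. Their complexified tensor powers contain the duals of all the remaining charges.
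\end{proof}

\begin{cor}\label{cor}
A magnetized Kepler problem with nontrivial charge exists on $\mc C_1$ if and only if $V\ne\mc H_3(\bb O)$. A nontrivial irreducible unitary lowest weight representation belongs to a problem on $\mc C_1$ if and only if its Gelfand--Kirillov dimension is the smallest positive one.
\end{cor}

\begin{proof}
The first claim is read off from the table. The second follows from Theorem \ref{T2}, because $\dim\mc C_k$ increases strictly with $k$.
\end{proof}

\subsection{Solution of the magnetized Kepler problems}
In what follows, $(\,,\,)$ is the inner product of $L^2(\mc E,\mu_k)$. That of $\mc K$ is $(\phi,r\psi)$. So the quadratic form of $\hat h$ is
$$\frk q(\phi)=\tfrac12(\phi,i\tilde X_e\phi)-(\phi,\phi),\qquad\phi\in\mc D .$$

We quote the spectral theory of the radial Coulomb problem; see \cite{DR}. For $s\ge\frac12$, let $h_s$ be the Friedrichs extension in $L^2(\bb R_+,dr)$ of
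$$-\frac12\frac{d^2}{dr^2}+\frac{s(s-1)}{2r^2}-\frac1r .$$
It has simple eigenvalues $-\frac{1/2}{(s+j)^2}$, $j=0,1,\dots$. On the complement of the eigenvectors, its spectrum is $[0,\infty)$, simple and absolutely continuous. At energy $p^2/2$ its generalized eigenfunction is asymptotic to a multiple of
$$\sin\big(pr+p^{-1}\log2pr-\tfrac\pi2(s-1)+\arg\Gamma(s-i/p)\big).$$

\begin{Thm}[Spectrum]\label{T4}
The following statements hold for every magnetized Kepler problem.

1) The form $\frk q$ is densely defined, closable and bounded below in $\mc K$, and so makes $\hat h$ self-adjoint. If $k<\rho$, or if $\nu(\pi)\ge\eta$, this is the Friedrichs extension of (\ref{ham}) on $C_c^\infty(\mc E)$.

2) With $\mc H_{-1}=0$, there is a unitary equivalence
$$\hat h\cong\bigoplus_{l\ge0}h_{\kappa+l}^{\oplus(\dim\mc H_l-\dim\mc H_{l-1})}.$$
Hence the eigenvalues of $\hat h$ are
$$E_I=-\frac{1/2}{(I+\kappa)^2},\qquad I=0,1,2,\dots$$
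The rest of the spectrum is $[0,\infty)$, absolutely continuous and of infinite multiplicity. The Coulomb phase in the $l$-th channel is $\arg\Gamma(\kappa+l-i/p)$.

3) Put $n_I=\kappa+I$. The map $\phi\mapsto n_I^{-1}\pi\big(\exp(\log n_I\cdot L_e)\big)\phi$ is unitary from $\mc H_I$ onto the $E_I$-eigenspace in $\mc K$, and it carries $N_u$ to $n_IA_u$. Thus the Hilbert space of bound states realizes $\pi$.
\end{Thm}

\begin{proof}
1) The space $\mc D$ is dense in $\mc K$, by the moment argument used for Theorem \ref{T3}. Since $N=\sum N_{e_i}$, we have $\kappa\ge\rho\,\nu(\pi)/2\ge\frac12$. Next, $2N=iX_e+r$, and both terms are nonnegative. By (\ref{scale}) with small $t$, the form $\frk q(\phi)+C(\phi,r\phi)$ is comparable to $(\phi,N\phi)$ for large $C$. So $\frk q$ is closable, and its closure has the domain of $N^{1/2}$.

For the second claim we show that $\chi_j\phi\to\phi$ in that domain, for $\phi\in\mc D$. We have
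$$(\chi_j\phi,N\chi_j\phi)=\operatorname{Re}(\chi_j^2\phi,N\phi)+\tfrac12\int|\operatorname{grad}\chi_j|^2|\phi|^2\,d\mu_k .$$
So it suffices that the integral tend to zero. By Theorem \ref{T2}, the exponents in (\ref{exp}) for $\bar F$ satisfy $2m_i\ge\nu(\pi)-k\delta/2$. With (\ref{mu}) this gives
$$|\phi|^2d\mu_k\le Ce^{-r}\prod t_i^{a-1}\,dt\,d\omega,\qquad a=\nu(\pi)+(\rho-2k+1)\tfrac\delta2 .$$
Under our hypothesis $a\ge1$. When the other variables are fixed, the region $-2j\le\log d\le-j$ has measure $j$ for $dt_i/t_i$. By (\ref{cut}), the integral is $O(1/j)$.

2) Under the subalgebra $\frk{sl}_2$ spanned by $X_e,L_e,Y_e$, the module $\mc D$ is an orthogonal sum of lowest weight modules. The lowest weight $s=\kappa+l$ occurs $\dim\mc H_l-\dim\mc H_{l-1}$ times. The corresponding module is $r^se^{-r}\bb C[r]\subset L^2(\bb R_+,dr/r)$, with
$$iY_e=r,\qquad L_e=-r\frac d{dr},\qquad iX_e=-r\frac{d^2}{dr^2}+\frac{s(s-1)}r .$$
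This identification preserves $(\phi,r\psi)$. It therefore identifies $\mc K$ with a sum of copies of $L^2(\bb R_+,dr)$, and $\frk q$ with the sum of the radial forms. Since $2s\ge1$, the cutoff argument of part 1) applies in the single variable $r$. So the closure of each radial form is the form of $h_s$. There are infinitely many summands, because the Gelfand--Kirillov dimension of $\pi$ is at least $2$.

3) This is the rescaling of \cite{BK,M1}. Put $n=n_I$ and $D=\pi(\exp(\log n\cdot L_e))$. Then $D^{-1}X_uD=n^{-1}X_u$ and $D^{-1}x_uD=nx_u$. For $\phi\in\mc H_I$,
$$\tfrac12\big(iX_u+n^{-2}x_u\big)D\phi=n^{-1}DN_u\phi .$$
With $u=e$ this says $\hat hD\phi=E_ID\phi$. For general $u$ it then says $A_uD\phi=n^{-1}DN_u\phi$. Since $r=N-\frac12(\Lambda_e^++\Lambda_e^-)$,
$$(D\phi,rD\phi)=n(\phi,r\phi)=n^2(\phi,\phi).$$
So the map is isometric. It is onto, because by 2) the $E_I$-eigenspace has dimension $\dim\mc H_I$.
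\end{proof}

\begin{rmk}\label{open}
The bound $\nu(\pi)\ge\eta$ in part 1) cannot be lowered. The representation of scalar type with $\nu(\pi)=\nu$ exists for every $\nu>\eta-1$ \cite[Ch.~XIII]{FK}. Its bundle is the trivial line bundle over $\mc C_\rho$, and Theorem \ref{T2} gives
$$U=\tfrac14\Big((\nu-\eta)^2-(\tfrac\delta2-1)^2\Big)\tr x^{-1},\qquad\kappa=\rho\nu/2 .$$
For $0<t<1$, the values $\nu=\eta\pm t$ give the same hidden action but different spectra.
\end{rmk}

\appendix
\section{Proof of Proposition \ref{table}}

The group $K$ is $\mr{Spin}(n)$, $\mr{SU}(n)$, $\mr{Sp}(n)$ or $F_4$, or $\bb R$ for $\Gamma(2)$. The group $K_0$ is the connected subgroup that corresponds to the derivations of $V_0$. It is trivial when $k=\rho-1$. This gives the column $M$.

\medskip
{\bf Hermitian type.} Here $W$ is the space of $k\times(n-k)$ matrices over $\bb F$. We have $(z^2)_1=zz^*$ and
$$[L_z,L_w]=\tfrac14\ad\operatorname{diag}(zw^*-wz^*,\ z^*w-w^*z).$$
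Let $\{m_a\}$ be an orthonormal basis of the skew-hermitian $k\times k$ matrices. Then
$$zw^*-wz^*=-2\sum_a\operatorname{Re}\tr(m_azw^*)\,m_a .$$
Except when $\bb F=\bb H$ and $k=n-1$, the derivative of $\sigma$ factors through the first block. The right side of (\ref{b}) is then a multiple of
$$\sum_{a,b}\operatorname{Re}\tr(m_azz^*m_b^*)\,\sigma(m_a)\sigma(m_b),$$
which is linear in $zz^*$.

In the excepted case $\sigma=\sigma_1\otimes\sigma_2$. The right side of (\ref{b}) consists of a term of the above form for $\sigma_1$, a term proportional to $\tr zz^*$ for $\sigma_2$, and a nonzero multiple of
$$\sum_{a,b}\operatorname{Re}\tr\big(m_az(zq_b)^*\big)\,\sigma_1(m_a)\otimes\sigma_2(q_b),$$
where the $q_b$ are the three imaginary units. The quadratic forms in this sum are linearly independent. Their averages over the substitutions $z\mapsto zq$, $q\in\mr{Sp}(1)$, are zero, and these substitutions fix $zz^*$. So (\ref{b}) holds exactly when $\sigma_1$ or $\sigma_2$ is trivial.

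\medskip
For the other types we use a standard test. Let $\frk m$ be the complexified Lie algebra of $M$, and let $\mc R\subset U(\frk m)$ be a finite dimensional $\ad$-stable subspace. Let $\xi\in E$ be a highest weight vector, of weight $\lambda$. Then $\mc RE=U(\frk n^-)\mc R\xi$ is a submodule, and its weight space for $\lambda$ is $\mc R_0\xi$, where $\mc R_0$ is the zero weight space. So $\mc R$ kills $E$ exactly when $\mc R_0$ kills $\xi$. Below, $\sigma_{pq}$ denotes the image of the standard generator of an orthogonal Lie algebra.

\medskip
{\bf Dirac type.} Here $W=\bb R^{n-1}$ and $(z^2)_1=\frac12\ip zz\,c$. The derivation $[L_z,L_w]$ is a nonzero multiple of $z\wedge w$. So (\ref{b}) says that the traceless part of the tensor
$$T_{pq}=-\tfrac12\sum_s(\sigma_{sp}\sigma_{sq}+\sigma_{sq}\sigma_{sp})$$
vanishes. Let $\lambda=(\lambda_1,\dots,\lambda_l)$. The space $\mc R_0$ is spanned by the differences of the elements $\Theta_a=T_{2a-1,2a-1}+T_{2a,2a}$ and, for even $n$, of $\Theta=2T_{n-1,n-1}$. On $\xi$ these act by
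$$\Theta_a=2\lambda_a^2+(n-1-2a)\lambda_a+2\sum_{b<a}\lambda_b,\qquad\Theta=2\sum_b\lambda_b .$$
Therefore
$$\Theta_a-\Theta_{a+1}=(\lambda_a-\lambda_{a+1})(2\lambda_a+2\lambda_{a+1}+n-3-2a).$$
For odd $n$, these all vanish exactly when $\lambda=(m,\dots,m,\pm m)$. For even $n$ they force $\lambda=(m,\dots,m)$, and $\Theta_l=\Theta$ becomes $2m^2=m$.

\medskip
{\bf Exceptional type.} For $k=1$ there is nothing to prove. For $k=2$, $W=\bb R^{16}$ is the spin module of $\mr{Spin}(9)$, with symmetric Clifford generators $\gamma_1,\dots,\gamma_9$. The components of $(z^2)_1$ are multiples of $\ip zz$ and of the $\ip{\gamma_pz}z$. Since $\frk{so}(9)$ occurs once in $\Lambda^2W$, the operator $\sigma([L_z,L_w])$ is a fixed nonzero multiple of $\sum_{p<q}\ip{\gamma_p\gamma_qz}w\,\sigma_{pq}$. So the right side of (\ref{b}) is a nonzero multiple of
$$\sum_{p<q,\ s<t}\ip{\gamma_p\gamma_qz}{\gamma_s\gamma_tz}\,\sigma_{pq}\sigma_{st}.$$
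Equal pairs contribute a multiple of $\ip zz$, and pairs with one common index contribute zero. The matrices $1$, $\gamma_p$ and $\gamma_p\gamma_q\gamma_s\gamma_t$, $p<q<s<t$, form a basis of the symmetric $16\times16$ matrices. So (\ref{b}) says that all the Pfaffians $\sigma_{pq}\sigma_{st}-\sigma_{ps}\sigma_{qt}+\sigma_{pt}\sigma_{qs}$ vanish.

The Pfaffians of weight zero are those with indices $2a-1,2a,2b-1,2b$, where $a<b\le4$. Such a Pfaffian is a Casimir element of $\frk{so}(4)$, and acts on $\xi$ by $\pm(\lambda_a+1)\lambda_b$. Hence (\ref{b}) holds exactly when $\lambda=(m,0,0,0)$. \qed

\end{document}
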